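\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\slb}{\textsc{StochLoadBal}$_f$}

\title{Stochastic Load Balancing Beyond $\ell_p$:\\ Symmetric Norms and a Triple-Logarithmic Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In stochastic load balancing, jobs with independent random sizes are assigned in advance to $m$ unrelated machines, so as to minimize the expected norm of the load vector. Molinaro (SODA 2019) gave a constant-factor approximation for the $\ell_p$-norms. For arbitrary monotone symmetric norms, Ibrahimpur and Swamy (FOCS 2020) anticipated a constant factor as well, but the known guarantees are roughly $\log\log m$ at best, even on identical machines.

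We show that, unless $\mathrm{P}=\mathrm{NP}$, there is no constant-factor approximation: the problem is NP-hard to approximate within $\Omega(\sqrt{\log\log\log m})$. We also give a randomized $O(\frac{\log\log\log m}{\log\log\log\log m})$-approximation for all monotone symmetric norms and all distributions. Its guarantee becomes $O(1)$ whenever two growth indices of the norm are comparable, which includes Molinaro's theorem as a special case. Finally, on identical machines we give a constant-factor approximation for every monotone symmetric norm.

The algorithms rest on a description of the expected norm, up to constant factors, by the distribution of the individual job sizes and only $O(\log\log m)$ effective-size constraints per machine.
\end{abstract}

\section{Introduction}

We study the following problem, denoted \slb. There are $m$ machines and $n$ independent jobs, and job $j$ has a non-negative random size $Y_{ij}$ if it is placed on machine $i$. We are also given a monotone symmetric norm $f$ on $\R^m$. Knowing only the distributions, we must partition the jobs into sets $J_1,\dots,J_m$ so as to minimize
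\[
\E f(S_1,\dots,S_m),\qquad\text{where } S_i=\sum_{j\in J_i}Y_{ij}.
\]
The machines are \emph{identical} if the distribution of $Y_{ij}$ does not depend on $i$.

For $f=\ell_\infty$, Kleinberg, Rabani and Tardos~\cite{KRT} obtained a constant factor on identical machines using the \emph{effective size} of Hui~\cite{Hui}, and Gupta, Kumar, Nagarajan and Shen~\cite{GKNS} extended this to unrelated machines. Molinaro~\cite{Mol} then used Lata{\l}a's $L$-function~\cite{Lat} to get a constant factor for all $\ell_p$-norms.

General norms were first considered by Ibrahimpur and Swamy~\cite{IS20}. They gave an $O(\frac{\log m}{\log\log m})$-approximation, and constant factors for Bernoulli jobs and for the $\Top_\ell$-norms (the sum of the $\ell$ largest coordinates). Poisson jobs are treated in~\cite{IS21}. For identical machines they later obtained $O(\log\log m)$ by a reduction to vector scheduling in dimension $O(\log m)$~\cite{IS22}. With the vector scheduling algorithm of Harris and Srinivasan~\cite{HS} this becomes $O(\frac{\log\log m}{\log\log\log m})$; see also Ibrahimpur's thesis~\cite{Ibr} for this line of work. We know of no better guarantee for general norms and distributions, on either type of machine. The authors of~\cite{IS20} expressed the belief that the general problem has a constant-factor approximation, as its deterministic version does~\cite{CS}.

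\subsection{Our results and techniques}

\paragraph{Unrelated machines.} Our guarantee depends on how the norm reacts to stretching and compressing a vector. For an integer $s\ge1$ and a non-increasing $x\in\R^m_+$, define $D_sx,A_sx\in\R_+^m$ by
\[
(D_sx)_k=x_{\lceil k/s\rceil},\qquad (A_sx)_k=\frac1s\sum_{(k-1)s<t\le ks}x_t\qquad(x_t:=0\text{ for }t>m).
\]

\begin{definition}
For integers $1\le p\le q$, the norm $f$ is \emph{$(p,q)$-regular} if $f(D_{2^p}x)\le 2f(x)$ and $f(A_{2^q}x)\le\frac12f(x)$ for all non-increasing $x\in\R^m_+$.
\end{definition}

These are finite-dimensional versions of the classical Boyd indices. Every monotone symmetric norm is $(1,q_0)$-regular for $q_0=\lceil\log 2m\rceil$: split $D_2x$ into its odd and even coordinates, and note that $A_sx\le\frac12x_1e_1$ for $s\ge2m$. The $\ell_r$-norm is $(\lfloor r\rfloor,\lceil r\rceil)$-regular, because $\|D_sx\|_r\le s^{1/r}\|x\|_r$ and $\|A_sx\|_r\le s^{-1/r}\|x\|_r$, and $\ell_\infty$ is $(q_0,q_0)$-regular. Likewise, by Jensen's inequality, the Orlicz norm of a convex function $\phi$ is $(p,q)$-regular if $\phi(t)/t^p$ is non-decreasing and $\phi(t)/t^q$ is non-increasing. Weighted sums and maxima of $(p,q)$-regular norms are $(p,q)$-regular.

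\begin{thm}\label{thm:main}
Let $f$ be $(p,q)$-regular, with $p,q$ given, and let $d=4+\log(q/p)$. Then \slb\ has an $O(\frac{\log d}{\log\log d})$-approximation that runs in expected polynomial time. In particular, the factor is
\begin{enumerate}
\item $O(\frac{\log\log\log m}{\log\log\log\log m})$ for every monotone symmetric norm;
\item $O(1)$ whenever $q/p=O(1)$, for instance for all $\ell_r$-norms with $r\in[1,\infty]$. In this case the algorithm can be made deterministic.
\end{enumerate}
\end{thm}

The main idea is to organize the constraints of a machine by \emph{probability} rather than by size. For $L=1,2,4,\dots$ we record, roughly, the load that the machine reaches with probability $2^{-L}$. Doubling the load squares the probability, so only these $O(\log\log m)$ values of $L$ matter. As in~\cite{GKNS,Mol}, we solve an LP, read off suitable parameters for each machine, and round a reduced LP. The reduced LP has at most $d$ constraints per machine.

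\paragraph{Identical machines.} Here the resulting vector scheduling instance has so few dimensions, compared with the number of machines, that it can be solved within a constant factor.

\begin{thm}\label{thm:ident}
On identical machines, \slb\ has a deterministic polynomial-time $O(1)$-approximation for every monotone symmetric norm $f$.
\end{thm}

\paragraph{Hardness.} On unrelated machines the triple logarithm cannot be removed.

\begin{thm}\label{thm:hard}
There is a constant $c>0$ such that \slb\ is NP-hard to approximate within a factor $c\sqrt{\log\log\log m}$. This holds even if $f$ is given explicitly as a maximum of scaled $\Top_\ell$-norms.
\end{thm}

The reason is that a single scalar random variable can behave like a vector, with one coordinate per probability scale. There is room for only about $\log\log m$ coordinates, whereas the hardness results for vector scheduling in~\cite{CK,San} use a much larger dimension. We therefore prove a hardness result for unrelated machines in very low dimension.

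Theorems~\ref{thm:main} and~\ref{thm:hard} show that the best factor achievable by efficient randomized algorithms is $(\log\log\log m)^{\Theta(1)}$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$. We do not determine the exponent, which lies between $\frac12$ and $1$.

\subsection{Notation}

Logarithms are in base 2, $x^+=\max\{x,0\}$, and $a\lesssim b$ means $a\le Cb$ for an absolute constant $C$. Random variables are non-negative and finitely supported, and the input distributions are listed explicitly. The norm is accessed through a value oracle and is normalized so that $f(e_1)=1$; thus $\|x\|_\infty\le f(x)\le\|x\|_1$ on $\R^m_+$. The optimal value is $\OPT$. A \emph{fractional assignment} is a vector $x\ge0$ with $\sum_ix_{ij}=1$ for every job $j$.

\section{Capped effective sizes}

\begin{definition}
For an integer \emph{level} $L\ge1$ and a \emph{threshold} $\tau>0$, let
\[
a_L(X,\tau):=\frac1L\log\E\,2^{L\min\{X/\tau,\,1\}}\in[0,1].
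\]
\end{definition}

This is the effective size of $\min\{X/\tau,1\}$, and it is non-increasing in $\tau$. The next lemma is a variant of the basic estimates of~\cite{KRT}.

\begin{lemma}\label{lem:tail}
Let $X_1,\dots,X_n$ be independent, $W=\sum_j\min\{X_j/\tau,1\}$ and $A=\sum_ja_L(X_j,\tau)$.
\begin{enumerate}
\item[(a)] $\Pr(W>A+g)\le2^{-Lg}$ for all $g\ge0$.
\item[(b)] If $A>2$, then $\Pr(\sum_jX_j\ge\tau)>\frac124^{-L}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Markov's inequality, as $\E2^{LW}=2^{LA}$. For (b), let $\delta=\Pr(W\ge1)\le\Pr(\sum_jX_j\ge\tau)$. When a partial sum of $W$ first reaches 1 it is less than 2, and the remaining terms are independent of the past. Hence $\Pr(W\ge x+2)\le\delta\Pr(W\ge x)$ for $x\ge0$, and so $\Pr(W\ge2k-1)\le\delta^k$ for all integers $k\ge0$. If $\delta\le\frac124^{-L}$, then
\[
2^{LA}\le\sum_{k\ge0}\delta^k2^{L(2k+1)}\le2^{L+1}\le2^{2L},
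\]
that is, $A\le2$.
\end{proof}

Our LP will use a mixture of thresholds for each level. We replace the mixture by a single threshold, its conditional value-at-risk~\cite{RU}.

\begin{lemma}\label{lem:avg}
Let $(y_\tau)$ be a probability distribution on finitely many thresholds, and set
\[
\bar\tau=\min_{\theta\ge0}\Big(\theta+2^L\sum_\tau y_\tau(\tau-\theta)^+\Big).
\]
Then $\bar\tau$ lies between the smallest and the largest threshold, and:
\begin{enumerate}
\item[(a)] $8^{-L}(\bar\tau-\theta)^+\le4^{-L}\sum_\tau y_\tau(\tau-\theta)^+$ for all $\theta\ge0$.
\item[(b)] If $x_{j\tau}\ge0$ and $\sum_ja_L(X_j,\tau)x_{j\tau}\le2y_\tau$ for every $\tau$, then $\sum_{\tau>\bar\tau}\sum_ja_L(X_j,\bar\tau)x_{j\tau}\le4/L$. Consequently $\sum_\tau\sum_ja_L(X_j,\bar\tau)x_{j\tau}\le6$.
\end{enumerate}
\end{lemma}

\begin{proof}
View $\tau$ as a random variable with law $y$. The bounds $\E\tau\le\bar\tau\le\max\tau$ and part (a) are immediate from the definition. Let $\theta$ attain the minimum. Then $\E(\tau-\theta)^+=2^{-L}(\bar\tau-\theta)$, so $\Pr(\tau>\bar\tau)\le2^{-L}$ and
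\begin{equation}\label{eq:cvar}
\E[\tau\one(\tau>\bar\tau)]\le2^{-L}\theta+\E(\tau-\theta)^+=2^{-L}\bar\tau.
\end{equation}
For $Z\in[0,1]$ we have $\E Z\le\frac1L\log\E2^{LZ}\le\frac{2^{L+1}}L\E Z$, by Jensen's inequality and by $2^{LZ}\le1+2^LZ$. For $\tau>\bar\tau$ we also have $\min\{X/\bar\tau,1\}\le\frac\tau{\bar\tau}\min\{X/\tau,1\}$. Therefore
\[
a_L(X_j,\bar\tau)\le\frac{2^{L+1}}L\cdot\frac\tau{\bar\tau}\cdot a_L(X_j,\tau).
\]
Multiplying by $x_{j\tau}$, summing, and using \eqref{eq:cvar} gives the bound $4/L$. The terms with $\tau\le\bar\tau$ contribute at most 2, by monotonicity.
\end{proof}

\section{Controlling symmetric norms in a separable way}

\subsection{Relating expected norms and tails}

For a finitely supported measure $\mu$ on $[0,\infty)$, define
\[
H_\mu(\theta)=\int(x-\theta)^+d\mu=\int_\theta^\infty\mu(x,\infty)\,dx,
\]
\[
T_\mu(\ell)=\int_0^\infty\min\{\ell,\mu(x,\infty)\}\,dx=\min_{\theta\ge0}\big(\ell\theta+H_\mu(\theta)\big).
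\]
The function $T_\mu$ is concave and non-decreasing, so $v(\mu):=(T_\mu(\ell)-T_\mu(\ell-1))_{\ell\in[m]}$ is a non-increasing vector in $\R^m_+$. Let $F(\mu):=f(v(\mu))$, and note that $F(\mu)\ge T_\mu(1)$. If $\mu=\sum_{i=1}^m\delta_{z_i}$, then $F(\mu)=f(z)$. Since the minimizing $\theta$ is at most $T_\mu(\ell)/\ell$,
\begin{equation}\label{eq:HT}
H_\mu\big(T_\mu(\ell)/\ell\big)\le T_\mu(\ell).
\end{equation}

We use the majorization inequality~\cite{HLP}: if $x,y\in\R_+^m$ and $\Top_\ell(x)\le\Top_\ell(y)$ for all $\ell$, then $f(x)\le f(y)$. As $\Top_\ell(v(\mu))=T_\mu(\ell)$ and $\min\{\ell,\cdot\}$ is subadditive, it gives
\begin{equation}\label{eq:dom}
\mu(x,\infty)\le\mu_1(x,\infty)+\mu_2(x,\infty)\ \ \forall x\ge0\quad\Longrightarrow\quad F(\mu)\le F(\mu_1)+F(\mu_2).
\end{equation}
Also $T_{\mu/s}(\ell)=T_\mu(s\ell)/s$, and therefore
\begin{equation}\label{eq:scale}
v(\mu/s)=A_sv(\mu)\qquad\text{if $\mu$ has total mass at most $m$.}
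\end{equation}
The link to expected norms is the following structural result of Ibrahimpur and Swamy.

\begin{thm}[\cite{IS20}]\label{thm:IS}
Let $Z\in\R^m_+$ have independent coordinates, let $Z^\downarrow$ be its non-increasing rearrangement, and let $\mu=\sum_i\mathrm{law}(Z_i)$. Then $\E f(Z)=\Theta(f(\E Z^\downarrow))$, and $\E\,\Top_\ell(Z)=\Theta(T_\mu(\ell))$ for all $\ell\in[m]$, with absolute constants. Hence, by majorization, $\E f(Z)=\Theta(F(\mu))$.
\end{thm}

\subsection{Using effective sizes to control the norm}

Regularity is preserved when $p$ decreases or $q$ increases, and its second condition always holds for $q_0$. So, increasing $q/p$ by a factor of at most 4, we assume from now on that $p$ and $q$ are powers of two and $q\le2q_0$. The set of levels is $\Lambda=\{1,2,4,\dots,q\}$.

In this subsection $\{X_{ij}\}$ are independent random variables, to be thought of as the jobs assigned to the machines. We write
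\[
S_i=\sum_jX_{ij},\qquad\mu=\sum_i\mathrm{law}(S_i),\qquad\nu=\sum_{i,j}\mathrm{law}(X_{ij}).
\]

\paragraph{Multi-level bound.} We first show that every assignment has thresholds that are cheap compared with its loads.

\begin{thm}\label{thm:lower}
Fix $\tau_0>0$. For $i\in[m]$ and $L\in\Lambda$, let $\tau^*_{iL}$ be the smallest $\tau\in\{\tau_0,2\tau_0,4\tau_0,\dots\}$ with $\sum_ja_L(X_{ij},\tau)\le2$. Let $\rho^*=\sum_{i,L}4^{-L}\delta_{\tau^*_{iL}}$. Then
\[
H_{\nu+\rho^*}(\theta)\le9H_\mu(\theta/2)\qquad\text{for all }\theta\ge\tau_0.
\]
\end{thm}

\begin{proof}
Fix $i$ and $x\ge\tau_0$, and let $L$ be the smallest level with $\tau^*_{iL}>x$, if there is one. The threshold $\tau^*_{iL}/2$ violates the constraint, so $\Pr(S_i>x/2)\ge\frac124^{-L}$ by Lemma~\ref{lem:tail}(b). Machine $i$ contributes at most $2\cdot4^{-L}$ to $\rho^*(x,\infty)$. Hence $\rho^*(x,\infty)\le4\mu(x/2,\infty)$, and integrating gives $H_{\rho^*}(\theta)\le8H_\mu(\theta/2)$. Finally, $\sum_j(X_{ij}-\theta)^+\le(S_i-\theta)^+$ gives $H_\nu(\theta)\le H_\mu(\theta)$.
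\end{proof}

\paragraph{Converse bound.} Now take arbitrary thresholds $\tau_{iL}>0$, and let
\begin{equation}\label{eq:rho}
\rho=\sum_{i,L}8^{-L}\delta_{\tau_{iL}},\qquad t=8T_\rho(1).
\end{equation}
The weights are $8^{-L}$ rather than $4^{-L}$, which leaves room for Lemma~\ref{lem:avg}(a). Since $T_\rho(1)\ge\tau_{i1}/8$ and $T_\rho(1)\ge t\min\{1,\rho(t,\infty)\}$, we have
\begin{equation}\label{eq:t}
\tau_{i1}\le t\ \text{ for all }i,\qquad\rho(t,\infty)\le\tfrac18.
\end{equation}
Call machine $i$ \emph{light} if $\tau_{ip}\le t$, and \emph{heavy} otherwise. The \emph{active} levels of a light machine are $p,2p,4p,\dots,q$. A heavy machine has one active level: the largest $L_i\in\Lambda$ with $L_i<p$ and $\tau_{iL_i}\le t$, which exists by \eqref{eq:t}. So each machine has at most $1+\log(q/p)$ active levels, and they are determined by the thresholds alone.

\begin{thm}\label{thm:upper}
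Let $K\ge1$, and suppose $\sum_ja_L(X_{ij},\tau_{iL})\le K$ for every machine $i$ and each of its active levels $L$. Then $\E f(S)\lesssim K\cdot F(\nu+\rho)$.
\end{thm}

\begin{proof}
Let $W_{iL}=\sum_j\min\{X_{ij}/\tau_{iL},1\}$. For active $L$, Lemma~\ref{lem:tail}(a) gives
\begin{equation}\label{eq:W}
\Pr(W_{iL}>K+g)\le2^{-Lg}\qquad(g\ge0).
\end{equation}
By the triangle inequality we may treat the two kinds of machines separately, setting the other coordinates to zero. Note that $D_sD_{s'}=D_{ss'}$ and $A_sA_{s'}=A_{ss'}$, so the regularity conditions can be iterated.

\emph{Heavy machines.} As in~\cite{Mol}, these are few enough to be handled through the $\ell_\infty$-norm. By \eqref{eq:t} there are at most $8^p$ of them, and $f(D_{8^p}e_1)\le8$. So it suffices to bound their expected maximum load. Let $u=T_{\nu+\rho}(1)\le F(\nu+\rho)$. Since $\tau_{iL_i}\le t\le8u$,
\[
S_i\le8uW_{iL_i}+\sum_j(X_{ij}-u)^+.
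\]
Summed over all machines, the last term has expectation at most $H_\nu(u)\le u$, by \eqref{eq:HT}. By \eqref{eq:W}, $\E(W_{iL_i}-K-6)^+\le2\cdot8^{-2L_i}$. Moreover $\tau_{i,2L_i}>t$, so $\sum_{i\text{ heavy}}8^{-2L_i}\le\rho(t,\infty)\le\frac18$. Thus $\E\max_{i\text{ heavy}}W_{iL_i}\le K+7$, and the heavy machines contribute $O(Ku)$.

\emph{Light machines.} Let $M_i=\max_jX_{ij}$. For every level $L$ we have $S_i\le W_{iL}\max\{\tau_{iL},M_i\}$. Consider the smallest active $L$ with $W_{iL}\le K+6$. Set $R_i=\tau_{iL}$ if this level exists and is larger than $p$, and $R_i=0$ otherwise. For integers $g\ge1$ set
\[
V^g_i=\max\{\tau_{iq},M_i\}\cdot\one(W_{iq}>K+5+g).
\]
With $z_i=\tau_{ip}$, we obtain
\begin{equation}\label{eq:decomp}
S_i\le(K+6)(z_i+R_i+M_i)+\sum_{g\ge1}(K+6+g)V_i^g.
\end{equation}
Each of the vectors $R$, $M$ and $V^g$ has independent coordinates, so Theorem~\ref{thm:IS} and \eqref{eq:dom} apply to it. We bound the four kinds of terms in turn.

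Sort $z$ in non-increasing order and let $s=8^p$. Its first $s$ coordinates are at most $t$, and $z_{k+s}\le(D_sA_sz)_k$. Thus $f(z)\le8t+8f(A_sz)$. By \eqref{eq:scale}, $f(A_sz)=F(8^{-p}\sum_i\delta_{z_i})\le F(\rho)$. So $f(z)\lesssim F(\rho)$.

A level $L>p$ defines $R_i$ only if $W_{i,L/2}>K+6$, which has probability at most $8^{-L}$. Hence the tails of $\sum_i\mathrm{law}(R_i)$ are at most those of $\rho$, and $\E f(R)\lesssim F(\rho)$.

The tails of $\mu_M:=\sum_i\mathrm{law}(M_i)$ are at most those of $\nu$, so $\E f(M)\lesssim F(\mu_M)\le F(\nu)$.

Finally, if $0\le x<\tau_{iq}$, then $\Pr(V_i^g>x)\le2^{-qg}8^{-q}$. If $x\ge\tau_{iq}$, the event $V^g_i>x$ requires that some $X_{ij}>x$ and that the other terms of $W_{iq}$ add up to more than $K+4+g$. Therefore
\[
\Pr(V_i^g>x)\le2^{-q(4+g)}\min\Big\{1,\sum_j\Pr(X_{ij}>x)\Big\}\le2^{-qg}\Pr(M_i>x),
\]
where we used $1-e^{-y}\ge\frac12\min\{1,y\}$. So the tails of $\sum_i\mathrm{law}(V_i^g)$ are at most those of $2^{-qg}(\rho_q+\mu_M)$, where $\rho_q=\sum_i8^{-q}\delta_{\tau_{iq}}$. Both $\rho_q$ and $\mu_M$ have mass at most $m$. By \eqref{eq:scale} and regularity, $\E f(V^g)\lesssim2^{-g}(F(\rho)+F(\nu))$.

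Substituting these four bounds in \eqref{eq:decomp} proves the theorem.
\end{proof}

\section{Unrelated machines: Algorithm and analysis}

We prove Theorem~\ref{thm:main} in three steps. First we write an LP for the conditions of Theorem~\ref{thm:lower}. Then we fix the thresholds using Lemma~\ref{lem:avg}. Last, we round the constraints that Theorem~\ref{thm:upper} needs.

Effective sizes may be irrational. Here and in Section~\ref{sec:ident}, replacing each effective size $a$ by a rational in $[a/2,a]$ changes only absolute constants, so we treat them as exact.

\subsection{Starting LP}\label{sec:LP}

Let $\mu^*$ be the measure $\mu$ of an optimal assignment, and let $T^*=T_{\mu^*}$. Let $E_0=\sum_j\min_i\E Y_{ij}$; the problem is trivial if $E_0=0$. We have
\[
E_0/m\le T^*(m)/m\le T^*(1)\le F(\mu^*)\lesssim\OPT\le E_0.
\]
So there are $O(\log m)$ candidates for the power of two $\Delta$ with $2T^*(1)\le\Delta<4T^*(1)$.

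Let $h=\lceil\log m\rceil$. In the spirit of~\cite{CS,IS20}, a \emph{guess} consists of a candidate $\Delta$ and a sequence $\theta_0\ge\dots\ge\theta_h$ in the grid $\{2^{-h}\Delta,2^{1-h}\Delta,\dots,\Delta\}$. There are $O(4^h\log m)=\poly(m)$ guesses. Given a guess, set
\[
B(0)=0,\qquad B(\ell)=\min_{0\le s\le h}(\ell\theta_s+2^s\Delta)\quad(\ell\in[m]).
\]
The vector $b=(B(\ell)-B(\ell-1))_{\ell\in[m]}$ is non-negative and non-increasing. We call $f(b)$ the \emph{value} of the guess. For any measure $\eta$ and any $C\ge1$,
\begin{equation}\label{eq:value}
H_\eta(\theta_s)\le C2^s\Delta\ \ \forall s\quad\Longrightarrow\quad T_\eta(\ell)\le CB(\ell)\ \ \forall\ell\in[m]\quad\Longrightarrow\quad F(\eta)\le Cf(b).
\end{equation}

Let $\mathcal T=\{2^k\Delta:-h\le k\le2q+4\}$. The LP of the guess has non-negative variables $x_{ij}$, $y_{iL\tau}$ and $x_{ijL\tau}$, for $L\in\Lambda$ and $\tau\in\mathcal T$. The variable $y_{iL\tau}$ indicates that machine $i$ uses threshold $\tau$ at level $L$, and $x_{ijL\tau}$ stands for $x_{ij}y_{iL\tau}$.
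\begin{align}
&\sum_\tau y_{iL\tau}=1,\qquad\sum_\tau x_{ijL\tau}=x_{ij}&&\forall i,j,L\label{lp1}\\
&\sum_ja_L(Y_{ij},\tau)\,x_{ijL\tau}\le2y_{iL\tau}&&\forall i,L,\tau\label{lp2}\\
&\sum_{i,j}\E(Y_{ij}-\theta_s)^+x_{ij}+\sum_{i,L,\tau}4^{-L}(\tau-\theta_s)^+y_{iL\tau}\le9\cdot2^s\Delta&&\forall s\label{lp3}\\
&(x_{ij})\text{ is a fractional assignment with }x_{ij}=0\text{ if }\E Y_{ij}>\Delta.\label{lp4}
\end{align}
This LP has polynomial size.

\begin{prop}\label{prop:LP}
There is a guess of value $O(\OPT)$ whose LP is satisfied by the optimal assignment together with its thresholds $\tau^*_{iL}$ from Theorem~\ref{thm:lower}, for $\tau_0=2^{-h}\Delta$.
\end{prop}

\begin{proof}
Take the correct $\Delta$, and let $\theta_s$ be the smallest grid point with $H_{\mu^*}(\theta_s/2)\le2^s\Delta$. The point $\Delta$ qualifies, by \eqref{eq:HT}.

Given $\ell\in[m]$, let $s\ge0$ be smallest with $2^s\Delta\ge T^*(\ell)$. Then $s\le h$ and $2^s\Delta\le4T^*(\ell)$. The number $2T^*(\ell)/\ell$ lies in $(2^{-h-1}\Delta,\Delta]$. Rounding it up to the grid and using \eqref{eq:HT} shows that $\theta_s\le4T^*(\ell)/\ell$. So $B(\ell)\le8T^*(\ell)$, and the value of the guess is at most $8F(\mu^*)\lesssim\OPT$.

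Theorem~\ref{thm:lower} gives $H_{\nu+\rho^*}(\theta_s)\le9\cdot2^s\Delta$, which is \eqref{lp3}. The case $s=0$ implies $\tau^*_{iL}\le(9\cdot4^q+1)\Delta$, so $\tau^*_{iL}\in\mathcal T$. Constraints \eqref{lp1} and \eqref{lp2} hold by definition. Constraint \eqref{lp4} holds because $\E S_i\le T^*(1)\le\Delta$.
\end{proof}

The algorithm selects a guess of minimum value among those with a feasible LP. Thus $f(b)\lesssim\OPT$.

\subsection{The reduced LP}

Fix a solution of the selected LP. For each $i$ and $L$, let $\tau_{iL}$ be the threshold that Lemma~\ref{lem:avg} associates with $(y_{iL\tau})_\tau$. Define $\rho$ by \eqref{eq:rho}; this also determines the active levels. Lemma~\ref{lem:avg}(a) and \eqref{lp3} give $H_\rho(\theta_s)\le9\cdot2^s\Delta$ for all $s$, so by \eqref{eq:value}
\begin{equation}\label{eq:rhoOPT}
F(\rho)\lesssim\OPT.
\end{equation}
Let $c_{ijs}=\E(Y_{ij}-\theta_s)^+/\Delta$, which lies in $[0,1]$ on the support of $x$. By Lemma~\ref{lem:avg}(b) and \eqref{lp3}, the fractional assignment $x$ satisfies
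\begin{equation}\label{eq:reduced}
\sum_ja_L(Y_{ij},\tau_{iL})\,x_{ij}\le6\quad\forall i,\ \forall\text{ active }L,\qquad\qquad\sum_{i,j}c_{ijs}x_{ij}\le9\cdot2^s\quad\forall s.
\end{equation}
This is the reduced LP: a vector scheduling instance with extra budget constraints whose right-hand sides grow geometrically.

\subsection{Rounding the reduced LP}

We use two standard tools. The first is the rounding theorem of Karp et al., specialized to assignments. To get this form, append for each job a row with entries $-\kappa$ and discard surplus assignments.

\begin{thm}[\cite{KLR}]\label{thm:karp}
Let $x$ be a fractional assignment, and let $A$ be a non-negative matrix with columns indexed by the support of $x$ and column sums at most $\kappa$. In polynomial time one can find an integral assignment $\hat x$ inside the support of $x$ with $A\hat x\le Ax+\kappa\one$.
\end{thm}

\begin{thm}[\cite{MT,HSS}]\label{thm:LLL}
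Consider polynomially many efficiently testable bad events, determined by independent, efficiently samplable variables. Suppose each event shares a variable with at most $N\ge1$ others and has probability at most $\frac1{e(N+1)}$. Then the Moser--Tardos algorithm finds an outcome avoiding all of them in expected polynomial time. Any other event $\mathcal E$ that shares variables with at most $k$ bad events holds in the output with probability at most $(1+1/N)^k\Pr(\mathcal E)$.
\end{thm}

Without the budget constraints, the next lemma is known~\cite{HS}.

\begin{lemma}\label{lem:round}
Let $d\ge4$, $a_{ij}\in[0,1]^d$ and $c_{ijs}\in[0,1]$ for $0\le s\le h$. Suppose the fractional assignment $x$ satisfies $\|\sum_ja_{ij}x_{ij}\|_\infty\le6$ for all $i$, and $\sum_{i,j}c_{ijs}x_{ij}\le9\cdot2^s$ for all $s$. In expected polynomial time one can find an integral assignment $\hat x$ inside the support of $x$ such that
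\[
\Big\|\sum_ja_{ij}\hat x_{ij}\Big\|_\infty\lesssim\frac{\log d}{\log\log d}\quad\forall i,\qquad\qquad\sum_{i,j}c_{ijs}\hat x_{ij}\lesssim2^s\quad\forall s.
\]
\end{lemma}

\begin{proof}
Call a pair $(i,j)$ small if $\|a_{ij}\|_1\le1$, and large otherwise. For each job keep only one kind of pair, one that carries at least half of its mass, and renormalize. This gives a fractional assignment $x'\le2x$. When applying Theorem~\ref{thm:karp} we divide budget constraint $s$ by $2^s$, so the budget rows add at most 2 to any column sum.

For the jobs that keep small pairs, Theorem~\ref{thm:karp} applies with $\kappa=3$. It gives loads at most 15 and costs at most $21\cdot2^s$.

Now consider only the other jobs. They satisfy $\sum_jx'_{ij}\le\sum_j\|a_{ij}\|_1x'_{ij}\le12d$, and we add this row for each machine. Make $d$ copies of each job, each assigned fractionally as in $x'$, and apply Theorem~\ref{thm:karp} with $\kappa=d+3\le2d$. Let $x''_{ij}$ be the fraction of the copies of $j$ sent to $i$. Then
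\[
\Big\|\sum_ja_{ij}x''_{ij}\Big\|_\infty\le14,\qquad\sum_{i,j}c_{ijs}x''_{ij}\le20\cdot2^s.
\]
In the support of $x''$, each job has at most $d$ machines and each machine has at most $14d^2$ jobs.

Let each job $j$ independently choose a machine $\sigma(j)$ according to $x''$. For each machine and coordinate, the bad event is that the load exceeds $K$. A job affects at most $d^2$ events, so each event shares variables with at most $N=14d^4$ others. By the Chernoff bound, each has probability at most $(14e/K)^K$. This is at most $\frac1{e(N+1)}$ for a suitable $K=O(\frac{\log d}{\log\log d})$, so Theorem~\ref{thm:LLL} applies.

In its output, any $k$ distinct jobs go to any prescribed machines with probability at most $2^k$ times the original probability, because $(1+1/N)^{d^2}\le2$. Let $C_s=\sum_jc_{\sigma(j)js}$. Expanding the product $e^{C_s}=\prod_j(1+(e^{c_{\sigma(j)js}}-1))$, all of whose terms are non-negative, gives
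\[
\E e^{C_s}\le\prod_j\Big(1+2\sum_ix''_{ij}(e^{c_{ijs}}-1)\Big)\le e^{80\cdot2^s}.
\]
So the probability that $C_s>82\cdot2^s$ for some $s$ is at most $\sum_{s\ge0}e^{-2\cdot2^s}<\frac12$. We repeat until this does not happen.
\end{proof}

Apply Lemma~\ref{lem:round} to \eqref{eq:reduced}, padding the vectors with zeros to dimension $d$. The job measure $\nu$ of the resulting assignment satisfies $H_\nu(\theta_s)\lesssim2^s\Delta$ for all $s$, so $F(\nu)\lesssim\OPT$ by \eqref{eq:value}. Together with \eqref{eq:rhoOPT} and \eqref{eq:dom}, Theorem~\ref{thm:upper} gives
\[
\E f(S)\lesssim\frac{\log d}{\log\log d}\cdot\OPT.
\]
If $d=O(1)$, we can instead apply Theorem~\ref{thm:karp} directly to \eqref{eq:reduced} with $\kappa=d+2$, which is deterministic. This proves Theorem~\ref{thm:main}.

\section{Identical machines}\label{sec:ident}

We now prove Theorem~\ref{thm:ident}. Write $Y_j$ for the size of job $j$, and take $p=1$ and $q=\Theta(\log m)$. In this section $d=|\Lambda|=O(\log\log m)$. The measure $\nu=\sum_j\mathrm{law}(Y_j)$ does not depend on the assignment.

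We use the same thresholds on all machines. A \emph{profile} is a sequence $(\tau_L)_{L\in\Lambda}$ of elements of $\mathcal T$, for one of the candidates $\Delta$ of Section~\ref{sec:LP}. There are $(O(\log m))^{d+1}\le\poly(m)$ profiles. Each defines a measure $\rho=m\sum_L8^{-L}\delta_{\tau_L}$ and vectors $a_j=(a_L(Y_j,\tau_L))_L\in[0,1]^d$. Call a profile \emph{packable} if the jobs can be partitioned into at most $9m$ groups $G$ with $\|\sum_{j\in G}a_j\|_\infty\le2$.

\begin{lemma}\label{lem:packable}
Some packable profile has $F(\nu+\rho)\lesssim\OPT$.
\end{lemma}

\begin{proof}
Take the optimal assignment $(J_i)$, the guess and the thresholds $\tau^*_{iL}$ of Proposition~\ref{prop:LP}. Apply Lemma~\ref{lem:avg} to the law of $\tau^*_{iL}$ for a uniformly random $i$, obtaining $\bar\tau_L$, and round it up to $\tau_L\in\mathcal T$. Before rounding, $F(\nu+\rho)\lesssim\OPT$ by Lemma~\ref{lem:avg}(a), \eqref{lp3} and \eqref{eq:value}. Rounding at most doubles this quantity.

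For $j\in J_i$, let $w_j=\max\{a_{jL}:\tau^*_{iL}>\bar\tau_L\}\in[0,1]$, with $\max\emptyset=0$. Apply Lemma~\ref{lem:avg}(b) at each level, with $x_{j\tau}=\frac1m\one(\tau^*_{iL}=\tau)$ for $j\in J_i$. This gives $\sum_jw_j\le m\sum_{L\in\Lambda}4/L\le8m$.

Split each $J_i$ greedily, closing a group as soon as its $w$-weight reaches 1. There are at most $8m$ closed groups and $m$ others, each of weight at most 2. Consider a group $G\subseteq J_i$ and a level $L$. If $\tau^*_{iL}\le\bar\tau_L$, then $\sum_{j\in G}a_{jL}\le2$ by monotonicity. Otherwise $\sum_{j\in G}a_{jL}\le\sum_{j\in G}w_j\le2$.
\end{proof}

\begin{lemma}\label{lem:pack}
Given a profile, in polynomial time one can either conclude that it is not packable or find an assignment with $\|\sum_{j\in J_i}a_j\|_\infty=O(1)$ for all $i$.
\end{lemma}

\begin{proof}
Reject unless $\|\sum_ja_j\|_\infty\le18m$. Assign the jobs with $\|a_j\|_1\le1$ by applying Theorem~\ref{thm:karp} to $x_{ij}=1/m$. This gives loads at most 19.

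For the other jobs we use the usual pattern LP (cf.~\cite{CK}). A group of a valid partition contains at most $2d$ of them. Define the \emph{type} of a job by rounding its coordinates down to multiples of $1/d$. A \emph{pattern} is a multiset of at most $2d$ types whose sum is at most 2 in each coordinate. Jobs that fit a pattern have true load at most 4. The number of patterns is $2^{O(d^3)}=O(m)$.

Solve the LP that covers all jobs of each type using the minimum fractional number of patterns, and reject if its value exceeds $9m$. Otherwise round every variable up. This yields $O(m)$ groups of load at most 4, and we give $O(1)$ of them to each machine.
\end{proof}

Run Lemma~\ref{lem:pack} on all profiles. Among those not rejected, choose one that minimizes $F(\nu+\rho)$, which can be computed with one oracle call. By Lemma~\ref{lem:packable} and Theorem~\ref{thm:upper}, its assignment has cost $O(\OPT)$. This proves Theorem~\ref{thm:ident}.

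\section{Hardness of approximation}

We prove Theorem~\ref{thm:hard} by reducing 3SAT to low-dimensional vector scheduling and then encoding vectors as random variables. In this section $n$ is the size of the 3SAT formula, assumed large, and
\[
K=\big\lfloor c_0\sqrt{\log\log\log n}\big\rfloor
\]
for a sufficiently small constant $c_0>0$.

A Label Cover instance is a bipartite multigraph with an alphabet $\Sigma$ and a map $\pi_e:\Sigma\to\Sigma$ for each edge $e=(u,v)$. A labeling satisfies $e$ if $\pi_e$ maps the label of $u$ to the label of $v$. The value of the instance is the largest fraction of edges satisfied by a labeling. The next lemma follows from~\cite{MR,DS} and a standard degree reduction; see Appendix~\ref{app:LC}.

\begin{lemma}\label{lem:LC}
In time $\poly(n)$, the formula can be transformed into a Label Cover instance on a regular graph of degree $2^{O(K)}$ with $|\Sigma|\le2^K$. Its value is 1 if the formula is satisfiable, and at most $\frac1{64K^2}$ otherwise.
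\end{lemma}

\subsection{Vector scheduling in low dimension}

\begin{prop}\label{prop:VS}
In time $\poly(n)$ one can construct machines, jobs, a set of allowed pairs $(i,j)$, and vectors $a_{ij}\in\{0,1\}^d$ with $d=2^{O(K^2)}$, such that the following hold for assignments that use only allowed pairs.
\begin{enumerate}
\item If the formula is satisfiable, some assignment has load at most 1 on every machine in every coordinate.
\item Otherwise, in every assignment at least a fraction $\varphi:=2^{-K-3}$ of the machines have load at least $K$ in some coordinate.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M=2|\Sigma|$. For each vertex $w$ of the instance of Lemma~\ref{lem:LC}, create a \emph{cloud} of machines $(w,1),\dots,(w,M)$. The jobs come from a partition system in the style of Lund and Yannakakis~\cite{LY}, spread over the clouds so that a job has at most one option on each machine.

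A job for the edge $e=(u,v)$ is specified by a map $\chi:\Sigma\to\{0,1\}$ and two injections $\iota,\iota':\Sigma\to[M]$. It is allowed on the following machines, and carries a \emph{tag} on each:
\begin{itemize}
\item on $(u,\iota(\alpha))$ with tag $\alpha$, for each $\alpha$ with $\chi(\pi_e(\alpha))=1$;
\item on $(v,\iota'(\beta))$ with tag $\beta$, for each $\beta$ with $\chi(\beta)=0$.
\end{itemize}
A \emph{list system} for $e$ gives each of the $2M$ machines of the two clouds a list of fewer than $K$ labels. It \emph{covers} a job if some allowed machine has the job's tag on its list. A label is \emph{popular} in a cloud if it lies in more than $M/4$ of the cloud's lists, so each cloud has fewer than $4K$ popular labels. The system is \emph{consistent} if $\pi_e$ maps some popular label of $u$ to a popular label of $v$.

\begin{claim}
For each edge there is a family of $2^{O(K)}$ jobs such that every list system covering all of them is consistent. It can be found in time $2^{2^{O(K)}}\le\poly(n)$.
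\end{claim}

\begin{proof}
\renewcommand\qedsymbol{$\diamond$}
Fix an inconsistent system, and choose $\chi,\iota,\iota'$ uniformly and independently. With probability at least $2^{-8K}$, the map $\chi$ is 0 on the images of the popular labels of $u$ and 1 on the popular labels of $v$. In that case no popular label of a cloud is a tag of the job in that cloud.

Expose $\iota$ on the unpopular labels of $u$ one at a time. Suppose $\alpha$ lies in $n_\alpha\le M/4$ lists. At least $M/2$ machines are still unused, so $\iota(\alpha)$ avoids those lists with conditional probability at least $1-2n_\alpha/M\ge4^{-2n_\alpha/M}$. Since $\sum_\alpha n_\alpha\le MK$, this happens for all unpopular $\alpha$ with probability at least $2^{-4K}$. The same holds for $\iota'$. Thus the random job is uncovered with probability at least $2^{-16K}$.

There are at most $(|\Sigma|+1)^{2MK}$ list systems. By a union bound, a family of $\lceil2^{16K}(2MK\ln(|\Sigma|+1)+1)\rceil$ independent random jobs works with positive probability. Exhaustive search finds one in the stated time.
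\end{proof}

Create these jobs for every edge. Each machine then has $2^{O(K)}$ allowed jobs. Give the machine one coordinate for every set of $K$ allowed jobs that have pairwise distinct tags on it. The jobs in the set have entry 1 in this coordinate, and all other jobs have entry 0. After padding with zero coordinates, all machines have the same dimension $d=2^{O(K^2)}$.

Suppose a labeling satisfies all edges. Consider a job of $e=(u,v)$, where $u$ has label $\alpha$ and $v$ has label $\beta=\pi_e(\alpha)$. Send it to $(u,\iota(\alpha))$ if $\chi(\beta)=1$, and to $(v,\iota'(\beta))$ otherwise. All jobs on a machine then have the same tag, so every load is at most 1.

Conversely, suppose that in some assignment fewer than a fraction $\varphi\le\frac1{4M}$ of the machines have a load of at least $K$. Then fewer than a quarter of the clouds contain such a machine. Since the graph is regular, at least half of the edges avoid these clouds. In the remaining clouds, each machine receives fewer than $K$ distinct tags; let these form its list. For each of the edges above the lists cover all of its jobs, so they are consistent. Label each remaining vertex by a uniformly random popular label, if it has one, and label the other vertices arbitrarily. In expectation this satisfies at least a fraction $\frac12\cdot\frac1{(4K)^2}>\frac1{64K^2}$ of the edges. So the formula is satisfiable.
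\end{proof}

\subsection{Encoding vectors as random sizes}

Take $n$ disjoint copies of the instance of Proposition~\ref{prop:VS}. Both of its conclusions continue to hold, and the total number $m$ of machines satisfies $n\le m\le\poly(n)$. Define probabilities
\[
\gamma_1=\frac\varphi{8d},\qquad\gamma_{r+1}=\gamma_r^{K+2}.
\]
For small enough $c_0$ we have $d\le\sqrt{\log\log n}$. Therefore $\gamma_d^{-(K+1)}\le2^{O(K^2)(K+2)^d}\le n\le m$, and the integers $\ell_r:=\lceil m\gamma_r^{K+1}\rceil$ satisfy
\[
1\le m\gamma_r^{K+1}\le\ell_r\le2m\gamma_r^{K+1}\qquad(r\in[d]).
\]

For an allowed pair, $Y_{ij}$ takes the value $2^r$ with probability $\gamma_ra_{ijr}$ for each $r\in[d]$, and is 0 otherwise. For any other pair, $Y_{ij}=2Km$ deterministically. The norm is
\[
f(x)=\max_{r\in[d]}\frac{\Top_{\ell_r}(x)}{2^r\ell_r},
\]
which we do not normalize. This instance has size $\poly(n)$.

\begin{lemma}
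If the formula is satisfiable, then $\OPT\le3$. Otherwise $\OPT\ge K/2$.
\end{lemma}

\begin{proof}
In the first case, use the assignment with loads at most 1. For each $r$, at most one job on machine $i$ can take the value $2^r$. So $S_i=\sum_r2^r\xi_{ir}$ for indicators $\xi_{ir}$ with $\E\xi_{ir}\le\gamma_r$. It follows that
\[
\Top_{\ell_r}(S)\le2^{r+1}\ell_r+\sum_i\sum_{s>r}2^s\xi_{is}.
\]
Since $\gamma_{s+1}\le\gamma_s/4$ and $\gamma_1\le\frac18$,
\[
\E f(S)\le2+\sum_r\frac m{\ell_r}\sum_{s>r}2^{s-r}\gamma_s\le2+\sum_r\frac{4\gamma_{r+1}}{\gamma_r^{K+1}}=2+4\sum_r\gamma_r\le3.
\]

In the second case, an assignment that uses a disallowed pair has $f(S)\ge K$. For any other assignment there is a coordinate $r$ in which at least $\varphi m/d$ machines have load at least $K$. Each of them, independently, has $S_i\ge K2^r$ with probability at least $\gamma_r^K$. The number of machines on which this happens has mean at least
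\[
\frac{\varphi m}d\,\gamma_r^K\ge8m\gamma_r^{K+1}\ge\max\{8,4\ell_r\},
\]
and its variance is at most its mean. By Chebyshev's inequality, this number is at least $\ell_r$ with probability at least $\frac12$. In that event $f(S)\ge K$.
\end{proof}

The gap is $K/6=\Omega(\sqrt{\log\log\log m})$, which proves Theorem~\ref{thm:hard}.

\appendix

\section{Proof of Lemma~\ref{lem:LC}}\label{app:LC}

We start from the following result of Dinur and Steurer, obtained by parallel repetition of the PCP of Moshkovitz and Raz~\cite{MR}.

\begin{thm}[Section 6.1 of~\cite{DS}]
For every constant $\zeta>0$ and every sufficiently small $\varepsilon=\varepsilon(n)>0$, 3SAT instances of size $n$ reduce in time $n^{O(1)}\poly(1/\varepsilon)$ to Label Cover instances with $|\Sigma|\le\exp(\varepsilon^{-\zeta})$. Satisfiable formulas yield value 1, and unsatisfiable ones yield value at most $\varepsilon$.
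\end{thm}

Take $\zeta=\frac13$ and $\varepsilon=\frac1{128K^2}$, so that $|\Sigma|\le2^K$ for large $n$. It remains to make the graph regular of small degree.

Let $\lambda=\varepsilon/(2\sqrt{|\Sigma|})$. Replace each vertex $w$ by copies $(w,e)$, one for each incident edge $e$. On these copies place an auxiliary $k$-regular multigraph whose non-trivial normalized eigenvalues are at most $\lambda$ in absolute value. Powers of explicit constant-degree expanders achieve this with a common $k=\poly(1/\lambda)=2^{O(K)}$.

For each original edge $e=(u,v)$, join every auxiliary neighbor of $(u,e)$ to every auxiliary neighbor of $(v,e)$, with multiplicity, by the constraint $\pi_e$. The new instance is $k^2$-regular, and it is satisfiable if the original one is.

Fix a labeling of the copies. Let $P_w$ be the distribution of the label of a random copy of $w$, and let $P_{w,e}$ be that of a random auxiliary neighbor of $(w,e)$. Applying the eigenvalue bound to the indicator of each label gives, for a random edge $e$ at $w$,
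\[
\E_e\|P_{w,e}-P_w\|_1\le\lambda\sum_{\alpha\in\Sigma}\sqrt{P_w(\alpha)}\le\lambda\sqrt{|\Sigma|}=\varepsilon/2.
\]
The fraction of new edges that are satisfied is the average, over $e=(u,v)$, of the probability that independent labels drawn from $P_{u,e}$ and $P_{v,e}$ satisfy $\pi_e$. Replacing these distributions by $P_u$ and $P_v$ changes the average by at most $\varepsilon$, and yields the expected value of a random labeling of the original instance. So for unsatisfiable formulas the new value is at most $2\varepsilon=\frac1{64K^2}$. \qed

\end{document}
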